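\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}

\title{Stability and instability of critical transition waves of Fisher-KPP
equations with time and space dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study the asymptotic stability of transition waves of
one-dimensional Fisher-KPP equations with random or nonlocal dispersal and general
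time and space dependence. Shen proved stability under a hypothesis on the tail of
the wave and left the critical waves open. We first replace that hypothesis by a
necessary and sufficient condition, and show that stationary random waves are almost
surely stable. Next, we prove that \emph{every} transition wave, critical or not, is
stable if the growth rate at zero is almost periodic in $(t,x)$ and has at least one
nonzero period. This settles the periodic nonlocal case. Finally, we show that
neither of these two assumptions can be dropped. In particular, there is an almost
periodic medium, arbitrarily close to the homogeneous one, with a critical
transition wave that is not asymptotically stable.

\section{Introduction}

We consider the equation
\begin{equation}\label{main}
u_t=\A u+uf(t,x,u),\qquad x\in\R,
\end{equation}
where either $\A u=u_{xx}$ (\emph{random dispersal}) or
$\A u=\int_\R\kappa(y-x)u(t,y)\,dy-u(t,x)$ (\emph{nonlocal dispersal}). The kernel
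$\kappa$ is smooth, has integral one, is positive on $(-r_0,r_0)$ and vanishes
elsewhere. It need not be even. We write $a(t,x)=f(t,x,0)$ and keep the standing
assumption of Shen \cite{She17}.

\medskip
\noindent{\bf (H0)} {\it On $\R^2\times[0,M]$, for each $M>0$, the function $f$ is
bounded, uniformly H\"older in $t$ and uniformly Lipschitz in $x$, and $f_u$ is
bounded and uniformly continuous. There is $\beta_0>0$ with $f_u\le-\beta_0$ for
$u\ge0$, and
$$\liminf_{t-s\to\infty}\frac1{t-s}\int_s^t\inf_{x}a(\tau,x)\,d\tau>0.$$}

The model case $u_t=u_{xx}+u(1-u)$ goes back to \cite{Fis,KPP}. In heterogeneous
media the role of its traveling waves is played by transition waves \cite{BeHa},
which connect the unique strictly positive entire solution $u^+$
\cite[Theorem 2.1]{She17} to $0$. They have been constructed in
\cite{NaRo1,NaRo2,SaSh,Zla} for random dispersal and in
\cite{CoDaMa,RaShZh,ShSh,ShZh} for nonlocal dispersal, among many other works.

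Stability is best understood for periodic equations with random dispersal, where
Hamel and Roques \cite{HaRoq} treated all pulsating waves, including the one of
minimal speed. For noncritical waves, see \cite{She11,ShSh} in time dependent media
and \cite{ShZh} in space periodic media with nonlocal dispersal. Critical forced
waves in a shifting habitat are studied in \cite{TaWaWu}.

For general time and space dependence, the main result is
\cite[Theorem 2.2]{She17}. It assumes that the wave lies between barriers
$d\phi\pm d_1\phi_1$ which are preserved by the equation, with $\phi_1/\phi$
exponentially small ahead of the interface. This approach was carried over to
lattice equations in \cite{CaSh}, and to noncritical waves with random or unbounded
time dependent coefficients in \cite{SaSh}. It does not reach critical waves, and
\cite[Remark 2.3(5)]{She17} lists their stability as open in two settings: general
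media with random dispersal, and periodic media with nonlocal dispersal.

We answer both questions, the first negatively and the second positively. The first
three results below hold for both kinds of dispersal.

\medskip
\noindent$\bullet$ {\it Under (H0) alone, a transition wave is asymptotically stable
if and only if the adjoint of the linearized equation has no nonzero nonnegative
solution whose pairing with the wave stays bounded} (Theorem \ref{thm-criterion}).

\medskip
\noindent$\bullet$ {\it A stationary random wave is almost surely asymptotically
stable, whatever its speed} (Theorem \ref{thm-random}).

\medskip
\noindent$\bullet$ {\it If $a$ is almost periodic, every wave faster than the
spreading speed is asymptotically stable. If $a$ also has one nonzero period in the
$(t,x)$ plane, every wave is asymptotically stable} (Theorem \ref{thm-ap}).

\medskip
\noindent$\bullet$ {\it For random dispersal, a critical transition wave can fail to
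be asymptotically stable, both for almost periodic $a(t,x)$ and for $a=a(t)$}
(Theorem \ref{thm-counter}).

\medskip
We divide the equation by the wave, which is Doob's transform, and view the
nonlinearity as a killing rate. The Feynman-Kac and large deviation approach to KPP
fronts is classical \cite{Bra,Fre}. The approximate correctors of Section 5 follow
\cite{LiSo}; see \cite{BeNa,LiZh} for their use in KPP problems. The way we exploit
a period is modeled on the entropy criterion for the Liouville property \cite{KaVe}.
For nonlocal dispersal we also prove a parabolic Harnack inequality for entire
solutions. Coville \cite{Cov2} obtained a stationary one, and our proof rests on the
same logarithmic divergence as his criterion for principal eigenfunctions
\cite{Cov1}.

Section 2 contains the definitions and statements, and Section 3 the Harnack
inequality. General media are treated in Section 4 and almost periodic media in
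Section 5. The counterexamples are built in Section 6.

\section{Notations, definitions, and main results}

Assumption (H0) is in force throughout. We write $z=(t,x)$ and $v(t)=v(t,\cdot)$, and
$\|\cdot\|$ is the supremum norm. Entire solutions of \eqref{main} are understood to
be bounded and continuous. The solution with $u(t_0)=u_0$ is $u(t,x;t_0,u_0)$.

\begin{definition}\label{def-wave}
\begin{enumerate}
\item A \emph{front} is an entire solution $U>0$ such that
$$\inf_{t\in\R}\liminf_{x\to-\infty}U(t,x)>0,\qquad
\lim_{x\to\infty}U(t,x)=0\quad\text{for each }t.$$
\item A \emph{transition wave} is an entire solution $0<U<u^+$ for which there is a
function $X(t)$ such that, uniformly in $t$, $(U-u^+)(t,x+X(t))\to0$ as
$x\to-\infty$ and $U(t,x+X(t))\to0$ as $x\to\infty$.
\item Given a front $U$, a bounded continuous function $u_0>0$ is \emph{admissible}
at time $t_0$ if $\liminf_{x\to-\infty}u_0(x)>0$ and $u_0(x)/U(t_0,x)\to1$ as
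$x\to\infty$. The front is \emph{asymptotically stable} if
$$\lim_{t\to\infty}\Big\|\frac{u(t,\cdot\,;t_0,u_0)}{U(t,\cdot)}-1\Big\|=0$$
for all $t_0$ and all admissible $u_0$. Otherwise we call it \emph{unstable}.
\end{enumerate}
\end{definition}

Every transition wave is a front. Fronts need not have bounded width, a property
that can fail for solutions in almost periodic media \cite{LXZZ}.

The linearization of \eqref{main} at $U$ is
\begin{equation}\label{lin}
v_t=\A v+\big(f(t,x,U)+Uf_u(t,x,U)\big)v.
\end{equation}
An \emph{adjoint solution} is a family $(\psi_t)_{t\ge0}$ of nonnegative Borel
measures on $\R$ with the following property. Whenever $s\ge0$ and $v$ is a mild
solution of \eqref{lin} with $0\le v(s)\in C_c(\R)$, the integral
$\int v(t)\,d\psi_t$ is independent of $t\ge s$.

\begin{theorem}\label{thm-criterion}
For a front $U$, the following are equivalent.
\begin{enumerate}
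\item $U$ is asymptotically stable.
\item For some $t_0$ and some admissible $u_0\ge U(t_0)$ with
$u_0\not\equiv U(t_0)$, one has $u(t_n,x_n;t_0,u_0)/U(t_n,x_n)\to1$ whenever
$t_n\to\infty$ and $U(t_n,x_n)\to0$.
\item There is no nonzero adjoint solution with
$\sup_{t\ge0}\int U(t)\,d\psi_t<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-random}
Let $\T$ be an invertible measure preserving transformation of a probability space
$\Omega$, and let $T>0$ and $\zeta\in L^1(\Omega)$. For $\omega\in\Omega$, let
$f_\omega$ satisfy (H0) and let $U_\omega$ be a front of the corresponding equation.
Assume that both depend measurably on $\omega$ and that
$$f_{\T\omega}(t,x,u)=f_\omega(t+T,x+\zeta(\omega),u),\qquad
U_{\T\omega}(t,x)=U_\omega(t+T,x+\zeta(\omega)).$$
Then $U_\omega$ is asymptotically stable for almost every $\omega$.
\end{theorem}

For the next theorem we introduce a further assumption.

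\medskip
\noindent{\bf (H1)} {\it $a$ is almost periodic on $\R^2$: for each $\eta>0$, the set
of $\tau\in\R^2$ with $\|a(\cdot+\tau)-a\|\le\eta$ is relatively dense.}

\medskip
Under (H1), the solution of $v_t=\A v+av$ with $v(0,x)=e^{-\mu x}$ has an exponential
growth rate $H(\mu)$ (Lemma \ref{corrector}). The spreading speed is
$c^*=\min_{\mu>0}H(\mu)/\mu$. The minimizers form a compact interval
$[\mu_1,\mu_2]\subset(0,\infty)$, possibly a point.

\begin{theorem}\label{thm-ap}
Assume (H1).
\begin{enumerate}
\item Every front with $\limsup_{x\to\infty}x^{-1}\ln U(0,x)>-\mu_1$ is
asymptotically stable. So is every transition wave with
$\limsup_{t\to\infty}X(t)/t>c^*$.
\item If $a(t+T,x+p)\equiv a(t,x)$ for some $(T,p)\ne(0,0)$, then every front is
asymptotically stable.
\end{enumerate}
\end{theorem}

When $\A u=u_{xx}$ and $f=a(t,x)(1-u)$, we follow \cite{Nad,She04} and call an entire
solution $0<U<1$ \emph{critical} if it is steeper than every entire solution
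$0<v<1$. This means that there are no $t$ and $x_1<x_2$ with $U(t,x_1)<v(t,x_1)$ and
$U(t,x_2)>v(t,x_2)$.

\begin{theorem}\label{thm-counter}
Let $\A u=u_{xx}$. In each of the following classes there is a smooth function $a$
such that $f=a(t,x)(1-u)$ satisfies (H0) and \eqref{main} has an unstable critical
transition wave.
\begin{enumerate}
\item $a$ is almost periodic on $\R^2$ and $\|a-1\|$ is as small as we please.
\item $a$ is independent of $x$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite{She17}, $u_0$ is also required to be uniformly continuous. For a
transition wave each $U(t_0)$ is uniformly continuous, so Theorem
\ref{thm-criterion}(2) shows that the two definitions agree.
\item Theorem \ref{thm-criterion} contains \cite[Theorem 2.2]{She17}. The barriers
assumed there give $|u/U-1|\le\e$ for $x\ge X(t)+R_\e$. Also, $X(t)-X(t-1)$ is
assumed bounded there, so by Lemma \ref{harnack} below, $U(t_n,x_n)\to0$ forces
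$x_n-X(t_n)\to\infty$. Hence condition (2) holds.
\item Theorem \ref{thm-random} applies to random transition fronts as defined in
\cite{SaSh}, including critical ones, provided (H0) holds and the displacement in
unit time is integrable.
\item Theorem \ref{thm-ap}(2) covers media that are periodic in one variable and
almost periodic in the other, as well as almost periodic shifting media $a(x-ct)$.
Nothing is assumed about the speed, tail or recurrence of the wave. Theorem
\ref{thm-counter} shows that neither the period nor (H1) can be omitted.
\item We obtain no rate of convergence, and our counterexamples are for random
dispersal only.
\end{enumerate}
\end{remark}

\section{Linear estimates and a Harnack inequality}

Below, $c$ and $C$ are positive constants that may change from line to line.
Solutions of linear equations are taken to grow at most exponentially in $x$, locally
uniformly in $t$.

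Let $P_N=e^{N\A}$. It is a Markov kernel, and
$P_Ne^{-\mu\,\cdot}=e^{NH_0(\mu)}e^{-\mu\,\cdot}$, where $H_0(\mu)=\mu^2$ or
$H_0(\mu)=\int\kappa(y)e^{-\mu y}dy-1$. In both cases $H_0(\mu)/|\mu|\to\infty$ as
$|\mu|\to\infty$. For all $\mu,R>0$,
\begin{align}
P_N(x,\{y:|y-x|\ge r\})&\le 2e^{C_\mu N-\mu r},\label{tail}\\
P_N(x,dy)&\ge e^{-C_RN}dy\quad\text{on }|y-x|\le RN,\quad N\ge1.\label{lower}
\end{align}
The first bound is Chebyshev's inequality. The second follows from the semigroup
property and the case $1\le N\le2$, where for nonlocal dispersal one uses that the
$n$-fold convolution of $\kappa$ is positive on $(-nr_0,nr_0)$.

For a bounded continuous $q$, let $K_q(t,s)$ be the evolution operator of
$v_t=\A v+qv$. It is given by the Feynman-Kac formula. In particular it is a positive
kernel, it increases with $q$, and
$e^{-N\|q\|}P_N\le K_q(s+N,s)\le e^{N\|q\|}P_N$. We write $K=K_a$.

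\begin{lemma}[Harnack inequality]\label{harnack}
Let $v>0$ be a continuous solution of $v_t=\A v+qv$ on $\R^2$, where $q$ is
continuous, $|q|\le\Lambda$, and
\begin{equation}\label{oneside}
q(t,y)\ge q(t,x)-\Lambda|x-y|\quad\text{whenever }v(t,y)\le v(t,x).
\end{equation}
For each $R\ge1$ there is $C=C(R,\Lambda,\A)$ such that
\begin{equation}\label{har}
v(s,y)\le Cv(t,x)\quad\text{if }1\le t-s\le R\text{ and }|x-y|\le R.
\end{equation}
For nonlocal dispersal one also has $v\le CJv$, where $J=\A+\mathrm{Id}$.
\end{lemma}

\begin{proof}
For random dispersal this is the classical parabolic Harnack inequality. For nonlocal
dispersal, put $B=Jv$. It suffices to prove $v\le CB$, since \eqref{har} then follows
from \eqref{lower}.

We have $B_t\ge JB-(\Lambda+1)B$. Since $\kappa*\kappa>0$ on $(-2r_0,2r_0)$, we also
have $JB(t,y)\ge cB(t,x)$ for $|y-x|\le r_0/2$. Thus
$B(t,y)\ge c\int_{t-1}^tB(\tau,x)\,d\tau$ for such $y$. Fix $x$ and set
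$$E(t)=\exp\int_0^t(q(\tau,x)-1)\,d\tau,\qquad b(t)=\frac{B(t,x)}{E(t)},\qquad
I(t)=\int_{t-1}^tb .$$
Then $(v(\cdot,x)/E)'=b$ and $b'\ge-Cb$. In particular $I(t)\ge cb(t-1)$.

Let $\rho=|y-x|\le r_0/2$ and $w=v(\cdot,y)/E$. By \eqref{oneside}, there is
$c_1\in(0,1]$ such that $w'\ge c_1I-\Lambda\rho w$ whenever $w\le v(\cdot,x)/E$. For
any $s$, the solution $\underline w$ of $\underline w'=c_1I-\Lambda\rho\underline w$
with $\underline w(s)=0$ satisfies
$\underline w(t)\le\int_{-\infty}^tb\le v(t,x)/E(t)$ for $t\ge s$. Hence
$w\ge\underline w$. Letting $s\to-\infty$ gives
$$w(t)\ge c_1\int_0^\infty e^{-\Lambda\rho\ell}I(t-\ell)\,d\ell .$$
We multiply by $\kappa(y-x)$ and integrate over $|y-x|\le r_0/2$ to obtain
\begin{equation}\label{renewal}
b(t)\ge c_2\int_1^\infty b(t-\ell)\,\frac{d\ell}{\ell}.
\end{equation}

Choose $n$ with $c_2\ln n\ge2$ and let $m(t)=\min_{[t-n,t]}b$. Applying
\eqref{renewal} on $[t,t+1]$, $[t+1,t+2],\dots$ in turn, we find $b\ge2m(t)$ on
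$[t,\infty)$. So $m(t+n)\ge2m(t)$. Moreover $b(t-n)\le Cm(t)$, because $b'\ge-Cb$.
It follows that $b(\tau)\le C2^{-(t-\tau)/n}b(t)$ for $\tau\le t$, and therefore
$$\frac{v(t,x)}{E(t)}\le Cb(t)+\lim_{s\to-\infty}\frac{v(s,x)}{E(s)}.$$

Since $(\ln(v/E))'=B/v$, the last limit is zero unless
$\int_{-\infty}^0(B/v)(t,x)\,dt<\infty$. Suppose this integral is finite for a set of
$x$ of positive measure. Then it is bounded on a set $F$ of positive measure and
diameter at most $r_0/2$. But for every $t$,
$$\int_F\frac Bv\,dx\ge c\int_F\int_F\frac{v(t,y)}{v(t,x)}\,dy\,dx\ge c|F|^2,$$
a contradiction. Thus $v\le CB$ for almost every $x$, and by continuity for all $x$.
\end{proof}

By (H0), the lemma applies to every positive entire solution $U$ of \eqref{main},
with $q=f(t,x,U)$.

\begin{lemma}\label{explower}
Let $U$ be a positive entire solution and $t_0\in\R$. There is $C$ such that
$U(t,x)\ge e^{-C(1+t-t_0+|x|)}$ for $t\ge t_0$ and $x\in\R$.
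\end{lemma}

\begin{proof}
We have $U(t_0,0)\le e^{\Lambda N}P_NU(t_0-N)(0)$. If $R$ is large, then by
\eqref{tail} the contribution of $|y|\ge RN$ tends to $0$ as $N\to\infty$. So for
$N\ge N_0$ there is $|y|\le RN$ with $U(t_0-N,y)\ge ce^{-\Lambda N}$. Take
$N=N_0+|x|$ and apply \eqref{har} along the segment from $(t_0-N,y)$ to $(t,x)$, in
time steps of length between $1$ and $2$.
\end{proof}

\section{Stability of transition waves in general media}

In this section we prove Theorems \ref{thm-criterion} and \ref{thm-random}. Fix a
front $U$, and let $q_0=f(t,x,U)$ and $\Lambda=\|q_0\|$. For $k\ge0$ define
$$S_k(t,s)g=\frac1{U(t)}K_{q_0-kU}(t,s)\big(U(s)g\big),\qquad\Pi=S_0 .$$
These are positive evolution operators, $\Pi1=1$, and $S_k\le\Pi$. We record three
properties.

First, H\"older's inequality in the Feynman-Kac formula gives, for $0\le g\le1$ and
$0<k<k'$,
\begin{equation}\label{holder}
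S_{k'}g\le S_kg\le(S_{k'}g)^{k/k'}.
\end{equation}
Second, for $k>0$,
\begin{equation}\label{kill}
S_k(t,t-1)1\le1-cU(t).
\end{equation}
Indeed, by Duhamel's formula and the Cauchy-Schwarz inequality,
$$U(t)\big(1-S_k(t,t-1)1\big)=k\int_{t-1}^tK_{q_0-kU}(t,s)U(s)^2\,ds
\ge c\int_{t-1}^t\big(P_{t-s}U(s)\big)^2ds\ge cU(t)^2 .$$
Third, if $0\le g\le1$ vanishes within distance $r$ of $x$, then \eqref{tail} gives
\begin{equation}\label{local}
S_k(t,s)g(x)\le\frac{2\|U\|e^{C_\mu(t-s)-\mu r}}{U(t,x)}\qquad\text{for every }\mu>0 .
\end{equation}

Let $\mathcal X$ be the space of bounded Borel functions tending to $0$ at $+\infty$.
By \eqref{local} and Lemma \ref{explower}, $S_k(t,s)$ preserves $\mathcal X$ and
$C_0(\R)$. We call $g\in C_c(\R)$ a \emph{bump} if $0\le g\le1$ and $g\not\equiv0$.
For a bump $g$, a time $t_0$ and $k>0$, put
\begin{equation}\label{Z}
Z(t)=S_k(t,t_0)g,\qquad\theta=\lim_{t\to\infty}\|Z(t)\|.
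\end{equation}
The limit exists because $\|Z(t)\|$ is nonincreasing. By \eqref{local} and Lemma
\ref{explower}, for each $\delta>0$,
\begin{equation}\label{cone}
Z(t,x)>\delta\quad\Longrightarrow\quad|x|\le C(1+t-t_0).
\end{equation}
Let $x_t$ be a maximum point of $Z(t)$. By \eqref{kill},
$\|Z(t)\|\le\|Z(t-1)\|(1-cU(t,x_t))$. Hence
\begin{equation}\label{ahead}
\theta>0\quad\Longrightarrow\quad U(t,x_t)\to0\ \text{ as }t\to\infty.
\end{equation}

\begin{lemma}\label{zeroone}
If $\theta=0$ for one choice of $(k,t_0,g)$, then
\begin{equation}\label{decay}
\lim_{t\to\infty}\|S_k(t,s)g\|=0\qquad\text{for all }k>0,\ s\in\R,\ g\in\mathcal X .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{holder}, the hypothesis holds for all $k>0$. For $s>t_0$, $Z(s)$ is
continuous and positive, so $\|S_k(t,s)\one_{[-R,R]}\|\to0$ for every $R$. By
\eqref{kill}, \eqref{local} and the definition of a front, there is $c>0$,
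independent of $t$, such that
$$\limsup_{x\to-\infty}S_k(t,t-1)|g|\le(1-c)\limsup_{x\to-\infty}|g|.$$
So for $g\in\mathcal X$, $s\in\R$ and $\e>0$, we have
$S_k(s+n,s)|g|\le\e+C\one_{[-R,R]}$ for some $n>t_0-s$ and some $R$. This gives
\eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
We show that each of (1)--(3) is equivalent to \eqref{decay}.

Let $u_0$ be admissible and $u=u(\cdot\,;t_0,u_0)$. For some $\alpha\ge1$ we have
$U/\alpha\le u\le\alpha U$ at time $t_0$. This persists, because $U/\alpha$ is a
subsolution and $\alpha U$ is a supersolution. The difference $u-U$ solves a linear
equation with potential $q_0+u\int_0^1f_u(t,x,U+\tau(u-U))\,d\tau$. This potential
lies between $q_0-k'U$ and $q_0-kU$ for some $0<k<k'$. With
$g_0=u_0/U(t_0)-1\in\mathcal X$, we get
$$|u/U-1|\le S_k(t,t_0)|g_0|,\qquad\text{and}\qquad
u/U-1\ge S_{k'}(t,t_0)g_0\ \text{ if }g_0\ge0 .$$
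The first inequality shows that \eqref{decay} implies (1), and clearly (1) implies
(2). If (2) holds, choose a bump $g\le g_0$. The second inequality and \eqref{ahead}
force $\theta=0$, so \eqref{decay} holds.

For (3), define $\hat S$ like $S_k$, but with the potential of \eqref{lin}. Then
$S_{\beta_1}\le\hat S\le S_{\beta_0}$, where $\beta_1$ bounds $|f_u|$ for
$0\le u\le\|U\|$. In terms of $\nu_t=U(t)\psi_t$, an adjoint solution is a family
with $\nu_s(g)=\nu_t(\hat S(t,s)g)$ for all bumps $g$ and $t\ge s\ge0$. If
\eqref{decay} holds and the masses of $\nu_t$ are bounded, letting $t\to\infty$ gives
$\nu_s=0$.

If \eqref{decay} fails, fix a bump $g$. By Lemma \ref{zeroone} there are points $y_n$
with $\hat S(n,0)g(y_n)\ge c$. For $s\le n$, define subprobability measures by
$\nu^n_s(\chi)=\hat S(n,s)\chi(y_n)$. Along a subsequence, $\nu^n_s$ converges in the
weak-$*$ topology of $C_0(\R)^*$ for every integer $s\ge0$. Since $\hat S$ preserves
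$C_0(\R)$, it converges for every $s\ge0$, and the limits satisfy
$\nu_s=\nu_t\hat S(t,s)$. They have mass at most one, and $\nu_0(g)\ge c$. So (3)
fails.
\end{proof}

The next lemma says that a perturbation which does not decay must spread out.

\begin{lemma}\label{spread}
In \eqref{Z}, let $t_0=0$ and $0<\delta<\theta$. For all $T\ge1$ and $A>0$, the
integers $j\ge0$ with $|\{x:Z(jT,x)>\delta\}|\le A$ have density zero.
\end{lemma}

\begin{proof}
Call these $j$ good, and suppose that they have positive upper density. Put
$F=(Z-\delta)_+$. Then $F(t)\le\Pi(t,s)F(s)$, and the same holds for $F^2$.

Let $z=(t,x)$ with $t=(j+1)T$. Write $\Pi'=\Pi(t,t-2T)$ and $K'=K_{q_0}(t,t-2T)$. By
the Cauchy-Schwarz inequality,
$$\Pi'U^{-1/2}(z)=\frac{K'\sqrt U(z)}{U(z)}\le e^{\Lambda T}U(z)^{-1/2}.$$
Fix $\Gamma>0$. We claim that there is $c_1>0$ such that, if $j$ is good, then
\begin{equation}\label{either}
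\Pi'U^{-1/2}(z)\le e^{-\Gamma}U(z)^{-1/2}\qquad\text{or}\qquad
F(z)^2\le(1-c_1)\Pi'F^2(z).
\end{equation}

Suppose the first inequality fails, so that $K'\sqrt U(z)>e^{-\Gamma}\sqrt{U(z)}$. By
the Cauchy-Schwarz inequality and \eqref{tail}, the region $|y-x|>R$ contributes at
most $\frac12e^{-\Gamma}\sqrt{U(z)}$ to the left side, for some $R=R(\Gamma)$. Hence
$U(t-2T,y)\ge cU(z)$ for some $|y-x|\le R$. By \eqref{har}, $U(t-T,\cdot)\ge cU(z)$ on
$[x-A,x+A]$. By \eqref{lower}, $\Pi(t,t-T)(x,dy)\ge c\,dy$ on this interval. Since $j$
is good, $F(t-T)$ vanishes on at least half of the interval, and so on a set of
$\Pi(t,t-T)(x,\cdot)$-measure at least some $c_1>0$. The Cauchy-Schwarz inequality now
gives $F(z)^2\le(1-c_1)\Pi(t,t-T)F^2(z)$. This proves \eqref{either}.

Choose $\alpha\in(0,1)$ with $(1-c_1)e^{\alpha\Lambda T}\le e^{-\alpha\Gamma}$, and
let $Q(t)=\sup_xF^2U^{\alpha/2}$. By Jensen's inequality,
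$\Pi'U^{-\alpha/2}\le(\Pi'U^{-1/2})^\alpha$. Therefore
$Q(t)\le e^{\alpha\Lambda T}Q(t-2T)$ for every $j\ge1$, and
$Q(t)\le e^{-\alpha\Gamma}Q(t-2T)$ for good $j$.

The good $j$ of one parity have positive upper density. So there are $d>0$ and
$t_1\in\{0,T\}$, independent of $\Gamma$, such that
$Q(t_1+2nT)\le Q(t_1)e^{\alpha n(\Lambda T-d\Gamma)}$ for infinitely many $n$. By
\eqref{cone} and Lemma \ref{explower}, $U\ge e^{-Cn}$ wherever $F(t_1+2nT)>0$, with
$C$ independent of $\Gamma$. For large $\Gamma$, it follows that
$\|F(t_1+2nT)\|\to0$ along these $n$. This contradicts $\delta<\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-random}]
Replacing $\T$ by a power, we may assume $T\ge1$. Let $S^\omega$ be the operator $S_1$
for $U_\omega$, and let $\chi(x)=(1-|x|)_+$. By \eqref{kill},
$g_\omega=\chi\cdot(1-S^\omega(0,-T)1)$ is a bump. Fix $\delta>0$ and put
$$m_j(\omega)=|\{x:S^\omega(jT,0)g_\omega(x)>\delta\}|.$$
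Let $\zeta_j=\sum_{i=1}^j\zeta(\T^{-i}\omega)$. By stationarity,
$m_j(\T^{-j}\omega)=|\{Y_j>\delta\}|$, where
$$Y_j=S^\omega(0,-jT)\Big[\chi(\cdot+\zeta_j)\big(1-S^\omega(-jT,-(j+1)T)1\big)\Big].$$
Since $\chi\le1$, the sum $\sum_jY_j$ is bounded by a telescoping sum, so
$\sum_jY_j\le1$. By the ergodic theorem, $\zeta_j=O(j)$ almost surely. Then
\eqref{local} and Lemma \ref{explower} show that $\{Y_j>\delta\}$ lies in
$[-C_\omega j,C_\omega j]$. Consequently, almost surely,
$$R(\omega):=\sup_{n\ge1}\frac1n\sum_{j=1}^nm_j(\T^{-j}\omega)
\le\frac{2C_\omega}\delta<\infty .$$

Let $\Omega_i=\{R\le i\}$. Since $\T$ preserves the measure,
$$\mathbb E\ \frac1n\sum_{j=1}^n\one_{\Omega_i}(\T^j\omega)\,m_j(\omega)\le i .$$
By Fatou's lemma, these averages have a finite lower limit almost surely. By the
ergodic theorem, for almost every $\omega\in\Omega_i$ the set
$\{j:\T^j\omega\in\Omega_i\}$ has positive density. Hence, almost surely,
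$m_j(\omega)$ is bounded on a set of $j$ of positive upper density. Lemma \ref{spread}
gives $\theta\le\delta$. Letting $\delta\to0$ along a sequence, we obtain $\theta=0$,
and \eqref{decay} holds.
\end{proof}

\section{Stability of transition waves in almost periodic media}

In this section we assume (H1) and prove Theorem \ref{thm-ap}. We first determine the
exponential size of an unstable front. We then use the period to show that such a
front would itself be periodic, which Theorem \ref{thm-random} excludes.

\begin{lemma}\label{corrector}
For each $\mu\in\R$ there are a number $H(\mu)$ and, for a sequence $\e\to0$,
continuous functions $\varphi_\e$ with $0<\inf\varphi_\e\le\sup\varphi_\e<\infty$,
such that $V=e^{-\mu x+H(\mu)t}\varphi_\e$ satisfies
$$V_t=\A V+(a+e_\e)V,\qquad\|e_\e\|\to0 .$$
If $a$ has a period $\sigma\ne0$, then $\varphi_\e$ has the period $\sigma$, and
\begin{equation}\label{twosided}
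\varphi_\e(z)\le C_R\,\varphi_\e(z')\quad\text{for }|z-z'|\le R,
\end{equation}
with $C_R$ independent of $\e$.
\end{lemma}

\begin{proof}
Let $\A_\mu\varphi=e^{\mu x}\A(e^{-\mu x}\varphi)$. For $0<\e\le1$, consider
\begin{equation}\label{discount}
\varphi_t=\A_\mu\varphi+(a-\e\ln\varphi)\varphi .
\end{equation}
The constants $\exp((H_0(\mu)\pm\|a\|)/\e)$ are a supersolution and a subsolution.
Multiplying a solution by $\exp(\beta e^{-\e t}+\eta/\e)$ gives a solution with
$a+\eta$ in place of $a$. So, by comparison, the solutions started between the two
constants at time $s$ converge as $s\to-\infty$ to an entire solution $\varphi_\e$.
Moreover, $\ell_\e=\e\ln\varphi_\e$ satisfies
$$|\ell_\e-H_0(\mu)|\le\|a\|,\qquad
\|\ell_\e(\cdot+\tau)-\ell_\e\|\le\|a(\cdot+\tau)-a\|\quad(\tau\in\R^2).$$

Lemma \ref{harnack} applies to $v=e^{-\mu x}\varphi_\e$ and
$q=a-\ell_\e=a-\e\ln v-\e\mu x$, with $\Lambda$ independent of $\e$. Given $\eta>0$,
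there is $R$ such that for any $z,z'$ some $\eta$-almost period $\tau$ of $a$ has
$z-(z'+\tau)\in[1,R]\times[-R,R]$. Then
$$\ell_\e(z')\le\eta+\ell_\e(z'+\tau)\le\eta+C_R\e+\ell_\e(z).$$
Thus the oscillation of $\ell_\e$ tends to zero. Along a sequence, $\ell_\e$ converges
uniformly to a constant $H(\mu)$, and we put $e_\e=H(\mu)-\ell_\e$.

If $\sigma=(T,p)$ is a period of $a$, it is a period of $\ell_\e$. If $T\ne0$, we get
\eqref{twosided} from \eqref{har} after moving $z$ into the past of $z'$ by a multiple
of $\sigma$. If $T=0$, let $s$ be one unit earlier than the times of both $z$ and
$z'$. Then $\varphi_\e(z)\le C_R\|\varphi_\e(s)\|$ by comparison, and
$\|\varphi_\e(s)\|\le C_R\varphi_\e(z')$ by \eqref{har} and periodicity.
\end{proof}

By comparison with the functions $V$, as $N\to\infty$,
\begin{equation}\label{H}
K(s+N,s)e^{-\mu\,\cdot}(x)=e^{-\mu x+NH(\mu)+o(N)}\quad\text{uniformly in }s,x .
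\end{equation}
Hence $H$ is uniquely determined, and it is convex by H\"older's inequality. Also
$|H-H_0|\le\|a\|$, and $H(0)>0$ by (H0). So $c^*$, $\mu_1$ and $\mu_2$ are well
defined. The Legendre transform $L(\xi)=\sup_{\mu\in\R}(\mu\xi-H(\mu))$ is finite and
convex, and
\begin{equation}\label{L}
L(c^*)=0,\qquad\partial L(c^*)=[\mu_1,\mu_2],\qquad
H(\mu)\ge c^*\mu\quad\text{for all }\mu\in\R .
\end{equation}

\begin{lemma}\label{ldp}
Let $R>0$.
\begin{enumerate}
\item As $N\to\infty$, uniformly in $s$, $x$ and $|\xi|\le R$,
$$K(s+N,s)\one_{[x-\xi N-1,\,x-\xi N+1]}(x)=e^{-NL(\xi)+o(N)}.$$
\item Let $U$ be a positive entire solution and $\eta>0$. There are $c,N_0>0$ such
that, for all $s,y\in\R$, $|\xi|\le R$ and $N\ge N_0$,
\begin{equation}\label{LB}
U(s+N,y+\xi N)\ge c\min\big\{1,\ e^{-N(L(\xi)+\eta)}U(s,y)\big\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The upper bound follows from \eqref{H} and Chebyshev's inequality. For a given
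accuracy, finitely many $\mu$ suffice for all $|\xi|\le R$.

For the lower bound we use the G\"artner-Ellis argument. Call $\xi$ attainable if for
every $\eta>0$ the set $\{y:|x-y-\xi N|\le\eta N\}$ has $K(s+N,s)(x,\cdot)$-measure at
least $e^{-N(L(\xi)+\eta)}$ for large $N$, uniformly in $s,x$. Suppose $H$ is
differentiable at $\mu$ and $\xi=H'(\mu)$. Chebyshev's inequality with exponents
slightly above and below $\mu$ shows that the complement of this set contributes an
exponentially small fraction of \eqref{H}. So $\xi$ is attainable.

The attainable speeds form a closed set, which therefore contains $H'(\mu\pm)$ for
every $\mu$. Any $\xi$ lies in an interval $[H'(\mu-),H'(\mu+)]$, and $L$ is affine on
that interval. Splitting the time between the two end speeds shows that $\xi$ is
attainable.

Finally, use this bound for a time $(1-\eta)N$ and \eqref{lower} for the remaining
time $\eta N$. At an extra cost $e^{-C\eta N}$, this reaches the interval prescribed
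in (1), for every speed within $\eta$ of $\xi$. Compactness of $[-R,R]$ gives the
uniformity.

(2) First let $N_0\le N\le2N_0$, with $N_0$ large. By \eqref{har}, for any $\delta>0$,
$$U(s+1)\ge w:=c\min\{\delta,U(s,y)\}\one_{[y+\xi-1,\,y+\xi+1]},$$
with $c$ independent of $N_0$ and $\delta$. If $\delta=\delta(N_0,\eta)$ is small,
then $e^{-\eta(t-s-1)/2}K(t,s+1)w$ is a subsolution of \eqref{main} for
$s+1\le t\le s+N$. By (1),
$$U(s+N,y+\xi N)\ge\lambda\min\{\delta,U(s,y)\},\qquad\lambda=e^{-N(L(\xi)+\eta)}.$$
Iterating this $n$ times gives the lower bound
$\min\{\lambda\delta,\lambda^n\delta,\lambda^nU(s,y)\}$. Since $U$ is bounded and
every time $N\ge N_0$ can be divided into equal steps in $[N_0,2N_0]$, we obtain
\eqref{LB}.
\end{proof}

\begin{proposition}\label{rough}
Let $U$ be an unstable front, let $Z$ be as in \eqref{Z}, and let $x_t$ be a maximum
point of $Z(t)$. Then
\begin{enumerate}
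\item $\limsup_{x\to\infty}x^{-1}\ln U(0,x)\le-\mu_1$;
\item for every $R$, $\sup_{|y|\le R|s|}U(s,y)e^{\mu_1(y-c^*s)}\le e^{o(|s|)}$ as
$s\to-\infty$;
\item $U(t,x_t)\ge e^{-\mu_2(x_t-c^*t)-o(t)}$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\theta>0$, so $U(t,x_t)\to0$ by \eqref{ahead}. In particular, when
\eqref{LB} is used to bound $U(t,x_t)$ for large $t$, the minimum is given by its
second entry. By \eqref{cone}, $\xi_t=x_t/t$ is bounded. For $\xi$ slightly below
$c^*$ we have $L(\xi)<0$, so \eqref{LB} with $s=0$ and $y\le0$ gives
$\liminf_{t\to\infty}\inf_{x\le\xi t}U(t,x)>0$. Therefore
$\liminf_{t\to\infty}\xi_t\ge c^*$.

(1) By Lemma \ref{ldp}(1),
$$\theta U(t,x_t)\le\|U\|\,K(t,t_0)g(x_t)\le e^{-tL(\xi_t)+o(t)}.$$
For fixed $\delta>0$, \eqref{LB} gives
$U(t,x_t)\ge e^{-tL(\xi_t-\delta)-o(t)}U(0,\delta t)$. By convexity,
$$t^{-1}\ln U(0,\delta t)\le L(\xi_t-\delta)-L(\xi_t)+o(1)\le L(c^*-\delta)+o(1).$$
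Divide by $\delta$, and use that $L(c^*-\delta)/\delta\to-\mu_1$ as $\delta\to0$.

(2) By \eqref{LB} with $\xi=c^*$, we have $U(s,y)\le e^{o(|s|)}U(0,y-c^*s)$. By (1),
$U(0,x)\le C_\eta e^{-\mu_1x+\eta|x|}$ on $\R$ for every $\eta>0$. These two bounds
give (2).

(3) Fix $\delta>0$ and put $N=t/\delta$. In the inequality
$U(0,0)\le K(0,-N)U(-N)(0)$, the region $|y|\ge R_0N$ is negligible for a suitable
$R_0$, by \eqref{tail}. Cover the rest by $O(N)$ intervals of length $2$. Lemma
\ref{ldp}(1) then yields $|\xi|\le R_0$, depending on $N$, with
$$U(-N,-\xi N)\ge e^{NL(\xi)-o(N)}.$$
Since $U$ is bounded, $\xi\le c^*+o(1)$. Let $\xi'=(x_t+\xi N)/(t+N)$ and
$\mu\in\partial L(\xi')$. Then $\xi'\le c^*+C\delta+o(1)$, and by \eqref{L},
$$(t+N)L(\xi')=\mu(x_t+\xi N)-(t+N)H(\mu)\le\mu(x_t-c^*t)+NL(\xi).$$
So \eqref{LB} gives $U(t,x_t)\ge e^{-\mu(x_t-c^*t)-o(t)}$. Here $\mu$ is bounded,
$-o(t)\le x_t-c^*t\le Ct$, and
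$\limsup_{\delta\to0}\limsup_{t\to\infty}\mu\le\mu_2$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ap}(1)]
The first assertion is Proposition \ref{rough}(1). For the second, let $U$ be an
unstable transition wave and $0<\mu<\mu_1$. Then $U(0,x)\le Ce^{-\mu x}$ on $\R$, so
$U(t,x)\le e^{-\mu x+H(\mu)t+o(t)}$ by \eqref{H}. Since $U(t,X(t)-R)\ge c$ for some
$R$, we get $\limsup_{t\to\infty}X(t)/t\le H(\mu)/\mu$. Now let $\mu\to\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ap}(2)]
Suppose that $U$ is an unstable front. The proof has five steps.

\smallskip
\noindent{\bf Step 1.} We reduce to the case $f=a-u$.

We have $\beta_0U\le a-q_0\le\beta_1U$. So $\beta_0U$ is a subsolution and $\beta_1U$
is a supersolution of $u_t=\A u+(a-u)u$. The solutions with data $\beta_1U(s)$ at time
$s$ decrease, as $s\to-\infty$, to a solution $\hat U$ on $\R^2$ with
$\beta_0U\le\hat U\le\beta_1U$.

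For random dispersal, $\hat U$ is continuous by parabolic estimates. For nonlocal
dispersal, $\hat U_t$ is bounded and $J\hat U$ is Lipschitz in $x$. Put
$E(t,s)=\exp\int_s^t(a-1-\hat U)(\tau,x)\,d\tau$. Subtracting the equations at $x'$
and $x$, we get
$$\limsup_{x'\to x}|\hat U(t,x')-\hat U(t,x)|\le\beta_1E(t,s)U(s,x)
\le CE(t,s)\hat U(s,x)\le Ce^{-c(t-s)}.$$
The last inequality holds because $J\hat U\ge c\hat U$, by Lemma \ref{harnack} applied
to $U$. Letting $s\to-\infty$ shows that $\hat U$ is continuous.

Thus $\hat U$ is a front. Since $a-2\hat U\ge q_0-2\beta_1U$, the operator $S_1$ for
$\hat U$ dominates a positive multiple of the operator $S_{2\beta_1}$ for $U$. So
$\hat U$ is unstable. From now on $f=a-u$ and $U=\hat U$.

\smallskip
\noindent{\bf Step 2.} We prove an alternative that holds at every point.

Let $\sigma=(T,p)$, with its sign chosen so that $c^*T-p\ge0$. For $i\in\{1,2\}$ put
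$$\gamma_i=\mu_i(c^*T-p)\ge0,\qquad r_i(z)=e^{\gamma_i}\frac{U(z-\sigma)}{U(z)}.$$
Then $r_2\ge r_1$. Since $\gamma_i\ge0$, the function $r_iU$ is a supersolution of
\eqref{main}.

Fix $i$, let $V=e^{-\mu_i(x-c^*t)}\varphi_\e$ be given by Lemma \ref{corrector}, and
put $h=V/U$. Since $V(z+\sigma)=e^{\gamma_i}V(z)$ and $q_0\le a$,
\begin{equation}\label{h}
r_i(z)=\frac{h(z)}{h(z-\sigma)},\qquad\Pi(t,s)h(s)\le e^{\|e_\e\|(t-s)}h(t).
\end{equation}
Let $\tau=1+|T|$ and $N=1+2|T|$. We claim that there is $c_0\in(0,1)$ with the
following property. For each $\delta>0$, one can choose $\e$ and $\eta\in(0,1)$ so
that at every $z=(t,x)$ at least one of the following holds:
\begin{align}
\Pi(t,t-N)\sqrt h\,(x)&\le(1-\eta)\sqrt{h(z)},\label{alt1}\\
\Pi(t,t-\tau)\one_{\{|r_i-1|<\delta\}}(x)&\ge c_0 .\label{alt2}
\end{align}

Suppose \eqref{alt1} fails at $z$, and scale $V$ so that $h(z)=1$. Let
$t-N\le s\le t-1$. By \eqref{h} and Jensen's inequality,
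$$\Pi(t,s)h(x)\le e^{\|e_\e\|N},\qquad
\Pi(t,s)\sqrt h\,(x)\ge(1-\eta)e^{-\|e_\e\|N}.$$
Hence $\Pi(t,s)(\sqrt h-1)^2(x)\le\varrho$, where $\varrho\to0$ as $\e,\eta\to0$. By
\eqref{lower} and \eqref{twosided}, there is $c_1\in(0,1)$, independent of $\e$ and
$z$, such that
$$\Pi(t,s)(x,dy)\ge c\,\frac{U(s,y)}{U(z)}\,dy\ge\frac{c_1\,dy}{h(s,y)}
\quad\text{on }|y-x|\le1+|p|.$$
Therefore
$$\int_{|y-x|\le1+|p|}\big(1-h(s,y)^{-1/2}\big)^2dy\le\varrho/c_1 .$$
Apply this with $s=t-\tau$ and with $s=t-\tau-T$. If $\varrho$ is small, there is a
set of $y\in[x-1,x+1]$ of measure at least $1$ on which both $h(t-\tau,y)$ and
$h(t-\tau-T,y-p)$ are so close to $1$ that $h(t-\tau,y)\le2$ and
$|r_i(t-\tau,y)-1|<\delta$. This gives \eqref{alt2} with $c_0=c_1/2$.

We shall use the alternative as follows. Suppose that, for $t\ge s+N$, a function
$F\ge0$ satisfies $F(t)\le\Pi(t,t-N)F(t-N)$, and that \eqref{alt1} holds wherever
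$F>0$. If $F(s)\le A\sqrt{h(s)}+w$ with $w\ge0$, then by induction
\begin{equation}\label{iterate}
F(s+nN)\le A(1-\eta)^n\sqrt{h(s+nN)}+\Pi(s+nN,s)w .
\end{equation}

\smallskip
\noindent{\bf Step 3.} We show that $r_1\ge1$.

The function $d=U-r_1U$ satisfies $d_t\le\A d+(a-U-r_1U)d$. Hence
$d(t)\le K_{q_0}(t,s)d_+(s)$. That is, $G=(1-r_1)_+$ satisfies
$G(t)\le\Pi(t,s)G(s)$.

Suppose $\Gamma=\sup G>0$, and apply Step 2 with $i=1$ and $\delta=\Gamma/2$. Wherever
\eqref{alt2} holds, $G\le\Gamma(1-c_0/2)$. So \eqref{iterate} applies to
$F=(G-\Gamma(1-c_0/2))_+$. Fix $z=(t,x)$, let $s=t-nN$, and take
$$w=\one_{\{|y|>R|s|\}},\qquad A=\sup_{|y|\le R|s|}h(s,y)^{-1/2}.$$
For large $R$, \eqref{local} gives $\Pi(t,s)w(x)\to0$ as $n\to\infty$. By Proposition
\ref{rough}(2), $A\le e^{o(n)}$. Thus $F(z)=0$ for every $z$, which contradicts the
definition of $\Gamma$.

\smallskip
\noindent{\bf Step 4.} We show that $r_2\equiv1$.

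By Step 3, $r_2\ge1$. If $r_2\not\equiv1$, choose $t_0$ and a bump $g\le r_2(t_0)-1$,
and let $Z=S_2(t,t_0)g$. Since $Z\le1$, the function $U(1+Z)$ is a subsolution of
\eqref{main}. Comparison with the supersolution $r_2U$ gives $Z\le r_2-1$.

As $U$ is unstable, $\theta>0$. Apply Step 2 with $i=2$ and $\delta=\theta/2$.
Wherever \eqref{alt2} holds and $t\ge t_1$, with $t_1$ large,
$$Z(t,x)\le(1-c_0)\|Z(t-\tau)\|+c_0\theta/2\le\theta(1-c_0/4).$$
So \eqref{iterate} applies to $F=(Z-\theta(1-c_0/4))_+$ with $s=t_1$. Since $F(t_1)$
has compact support, we may take $w=0$. For $t=t_1+nN$, Proposition \ref{rough}(3)
gives $h(t,x_t)\le e^{o(n)}$. Hence
$$c_0\theta/4\le F(t,x_t)\le A(1-\eta)^ne^{o(n)}\to0,$$
a contradiction.

\smallskip
\noindent{\bf Step 5.} By Step 4, $U(z+\sigma)=e^{\gamma_2}U(z)$. Since $U$ is
bounded, $\gamma_2=0$. So $p=c^*T$, which forces $T\ne0$, and both $U$ and $f$ have
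the period $\sigma$. Theorem \ref{thm-random}, with $\Omega$ a single point, shows
that $U$ is asymptotically stable. This contradiction completes the proof.
\end{proof}

\begin{remark}
For homogeneous equations with random dispersal, the sharp bound
$|\nabla\ln U|\le\sqrt{a}$ for all entire solutions is proved in \cite{GuWaZh} by
Li-Yau type estimates. Step 3 is a counterpart of this bound for unstable fronts,
obtained by a different method.
\end{remark}

\section{Unstable critical transition waves}

In this section $\A u=u_{xx}$ and $f=a(t,x)(1-u)$ with $\inf a>0$, so that
$u^+\equiv1$. We prove Theorem \ref{thm-counter}.

We first recall the construction of critical solutions \cite{Nad,She04}. Let
$u^{s,y}$ be the solution equal to $\one_{(-\infty,y)}$ at time $s$, and let $0<v<1$
be an entire solution. The difference $u^{s,y}-v$ solves a linear equation with
bounded potential. Initially it is positive to the left of $y$ and negative to the
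right. By the classical intersection principle \cite{Ang,Bra,KPP}, at no later time is
it negative at one point and positive at a point further right. Given
$\alpha\in(0,1)$ and $s<0$, choose $y$ so that $u^{s,y}(0,0)=\alpha$. A subsequential
limit as $s\to-\infty$ is then a critical solution with $U(0,0)=\alpha$.

\begin{proposition}\label{test}
Assume the following.
\begin{enumerate}
\item The equation $v_t=v_{xx}+av$ has a positive solution $W$ on $\R^2$ whose slope
$\lambda=-W_x/W$ satisfies $\inf\lambda>0$ and $\lambda^2\le\frac25a$.
\item For $t\ge0$ there are positive solutions of $V_t=V_{xx}+aV$ and
$-\Psi_t=\Psi_{xx}+a\Psi$ such that $\inf_{x\le0}V(0,x)>0$ and
$$m:=\int_\R V(0)\Psi(0)\,dx<\infty,\qquad
\int_0^\infty\!\!\int_\R\min\{1,V\}V\Psi\,dx\,dt<\infty .$$
\item There is an entire solution $0<U^0<1$ of \eqref{main} with $U^0(0)\le CV(0)$.
\end{enumerate}
Then \eqref{main} has an unstable critical transition wave.
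\end{proposition}

\begin{proof}
Let $U$ be a critical solution with $U(0,0)<U^0(0,0)$. Then $U(0,x)\le U^0(0,x)$ for
$x\ge0$. Hence $U(0)\le CV(0)$, and so $U\le C\min\{1,V\}$ for $t\ge0$.

We first show that $U$ is a transition wave. As in \cite{Zla}, we use a concave
function of a linear solution as a subsolution. Let $k=1/9$ and
$\Theta(v)=1-(1+v/k)^{-k}$, so that $\Theta(v)\le\min\{1,v\}$. For $\beta>0$, put
$u=\Theta(\beta W)$ and $y=\beta W/(k+\beta W)$. Then
$$u_t-u_{xx}=(1-u)\big(aky+k(k+1)\lambda^2y^2\big),\qquad
u=1-(1-y)^k\ge ky+\tfrac12k(1-k)y^2 .$$
Since $(k+1)\lambda^2\le\frac12(1-k)a$, the function $u$ is a subsolution. As
$\min\{1,\beta W\}$ is a supersolution, there is an entire solution $0<v_\beta<1$ with
$\Theta(\beta W)\le v_\beta\le\beta W$.

Fix $t$. By criticality, if $v_\beta<U$ at a point, then $v_\beta\le U$ to the left of
it. If $v_\beta>U$ at a point, then $v_\beta\ge U$ to the right of it. Taking $\beta$
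small and then large, we see that $U(t,-\infty)=1$ and $U(t,\infty)=0$. Choose $X(t)$
with $U(t,X(t))=1/2$. Use the two values of $\beta$ for which $\beta W=1/4$,
respectively $\Theta(\beta W)=3/4$, at $(t,X(t))$. With $\lambda_0=\inf\lambda$, we
obtain for $x\ge0$
$$U(t,X(t)-x)\ge\Theta\big(\tfrac14e^{\lambda_0x}\big),\qquad
U(t,X(t)+x)\le\Theta^{-1}\big(\tfrac34\big)e^{-\lambda_0x}.$$
So $U$ is a transition wave.

We now show that $U$ is unstable. By duality,
$\int\Psi(t)K(t,s)g\,dx=\int\Psi(s)g\,dx$ for $g\ge0$. In particular
$\int V(t)\Psi(t)\,dx=m$ for all $t\ge0$. For large $t_0$, choose $v_0\in C_c(\R)$ with
$0\le v_0\le V(t_0)$ and $\int v_0\Psi(t_0)\,dx\ge m/2$. Let
$v(t)=K_{q_0-U}(t,t_0)v_0$, so that $v\le V$. Since $q_0-U=a-(a+1)U$, Duhamel's
formula gives
$$\int v(t)\Psi(t)\,dx\ge\frac m2-C\int_{t_0}^\infty\!\!\int_\R\min\{1,V\}V\Psi\,dx\,ds
\ge\frac m4 .$$
The left side is at most $Cm\|v(t)/U(t)\|$, and $v(t)/U(t)=S_1(t,t_0)(v_0/U(t_0))$.
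Thus \eqref{decay} fails, and $U$ is unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}(1)]
We use a limit periodic function with unbounded primitive, a familiar source of
counterexamples in almost periodic problems (see \cite{Ros}). For small $\e>0$, let
$$\Phi(s)=\e\sum_{n\ge0}2^{n/2}\big(1-\cos(2^{-n}s)\big).$$
Each derivative $\Phi^{(j)}$, $j\ge1$, is almost periodic and of size $O(\e)$. Also
$\Phi\ge0$, and $\Phi(s)\ge c|s|^{1/2}$ for $|s|\ge1$, as one sees from the term with
$1\le2^{-n}|s|<2$. Put $\xi=x-2t$ and
$$a(t,x)=1+b(\xi)-\Phi'(t),\qquad b=\Phi''-(\Phi')^2 .$$
Then $a$ is smooth and almost periodic on $\R^2$, and $\|a-1\|=O(\e)$. We take $\e$ so
small that $|b|\le1/20$ and $|\Phi'|\le1/20$. Then $a\ge9/10$ and (H0) holds. We check
the three hypotheses of Proposition \ref{test}.

(1) The interval $[2/5,3/5]$ is forward invariant for the Riccati equation
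$w'=\frac14-b-w^2$. So this equation has a solution on $\R$ with values in that
interval. The function
$$W=\exp\Big(-\xi+\frac t4-\Phi(t)+\int_0^\xi w\Big)$$
solves $W_t=W_{xx}+aW$. Its slope $\lambda=1-w$ lies in $[2/5,3/5]$, and
$\lambda^2\le9/25\le\frac25a$.

(2) A direct computation shows that
$$V=e^{-\xi-\Phi(\xi)-\Phi(t)},\qquad\Psi=e^{\xi-\Phi(\xi)+\Phi(t)}$$
solve the linear equation and its adjoint on $\R^2$. We have $V(0,x)\ge1$ for $x\le0$,
and $V\Psi=e^{-2\Phi(\xi)}$, so $m<\infty$. Splitting the integral at
$\xi=-\Phi(t)/2$, we find
\begin{equation}\label{integrable}
\int_\R\min\{1,V\}V\Psi\,dx\le me^{-\Phi(t)/2}+\int_{-\infty}^{-\Phi(t)/2}e^{-2\Phi(\xi)}d\xi
\le Ce^{-c|t|^{1/4}}\qquad(t\in\R).
\end{equation}

(3) Let $u_s$ solve \eqref{main} with $u_s(s)=\min\{1,V(s)\}$. As $s\to-\infty$, $u_s$
decreases to an entire solution $0\le U^0\le\min\{1,V\}$. By Duhamel's formula,
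$$\int u_s(t)\Psi(t)\,dx\ge\int\min\{1,V(s)\}\Psi(s)\,dx
-\|a\|\int_{-\infty}^t\!\int_\R\min\{1,V\}V\Psi\,dx\,d\tau .$$
For fixed $\xi$, $V\to0$ as $s\to-\infty$. So the first term on the right tends to
$m$, by dominated convergence. By \eqref{integrable}, $\int U^0(t)\Psi(t)\,dx\ge m/2$
for all sufficiently negative $t$. The strong maximum principle then gives $0<U^0<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}(2)]
We use a medium with different limits as $t\to\pm\infty$, of the kind whose transition
waves are studied in \cite{HaRos}. Let $a(t)$ be smooth and nonincreasing, equal to
$1$ for $t\le-1$ and to $1/16$ for $t\ge0$. Hypothesis (1) of Proposition \ref{test}
holds with $W=\exp(-x/8+t/64+\int_0^ta)$.

For (2), take $V(t)=K(t,0)\min\{1,e^{-3x/4}\}$ and $\Psi=e^{x/2-5t/16}$. Then
$m<\infty$, and $V\le e^{-\mu x+(\mu^2+1/16)t}$ for $0\le\mu\le3/4$. The choices
$\mu=1/8$ and $\mu=3/8$ give
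$$V^2\Psi\le e^{-t/32-|x-t/2|/4},$$
which is integrable on $t\ge0$.

For (3), let $U^0$ be the entire solution which, for $t\le-1$, equals a classical
traveling wave of $u_t=u_{xx}+u(1-u)$ with tail $e^{-3x/4}$. Then
$U^0(0,x)\le C\min\{1,e^{-3x/4}\}$. Proposition \ref{test} completes the proof.
\end{proof}

\end{document}
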